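\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Mo}{{\mathcal M}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\DR}{{\rm DR}}
\newcommand{\Pix}{{\sf P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\vw}{{\mathcal W}}
\newcommand{\gw}[2]{\langle\!\langle \, #2 \, \rangle\!\rangle_{#1}}
\newcommand{\pr}[2]{\langle #1,\, #2 \rangle}
\newcommand{\ff}[1]{^{\underline{#1}}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}

\title{Skew-Symmetric Topological Recursion Relations on $\Mb_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\allowdisplaybreaks

\begin{abstract}
For all $g$ and $n$, we determine which skew-symmetric polynomials of degree
$g-1$ in the $\psi$ classes on $\Mb_{g,n}$ can be written as boundary classes
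without $\kappa$ classes. For $n \geq 3$ all of them can. For $n=2$ they form
an explicit hyperplane. The resulting genus-$g$ universal equations for
Gromov-Witten invariants have descendant level $g-1$. Along the way we show
that forgetting one point of a double ramification cycle gives a class
which can be written without $\kappa$ classes.
\end{abstract}

A relation among tautological classes on the moduli space $\Mb_{g,n}$ of stable
curves can be turned into a differential equation which holds for the
Gromov-Witten potentials of every compact symplectic manifold. The translation
is most direct when no $\kappa$ classes occur. Following \cite{CJWZ}, we say
that a polynomial in $\psi_1, \ldots, \psi_n$ has a {\it topological recursion
relation} (TRR) if it equals a linear combination of boundary strata decorated
with $\psi$ classes only. TRRs of degree $g$ were found in genus 2 by Getzler
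\cite{Ge}, in genus 3 by Kimura and Liu \cite{KL1, KL2}, and in genus 4 by Wang
\cite{W}. The paper \cite{KL2} gives a TRR for $\psi_1^2\psi_2$ on $\Mb_{3,2}$,
and a much shorter one for the skew-symmetric polynomial
$\psi_1^2\psi_2-\psi_1\psi_2^2$. Clader, Janda, Wang and Zakharov \cite{CJWZ}
later proved that every monomial of degree at least $g$ has a TRR. This also
follows from \cite{KLLS}, and the coefficients of these relations are studied
in \cite{JW}.

Lowering the degree makes a universal equation stronger, but below degree $g$
there is an obstruction. Buryak, Shadrin and Zvonkine \cite{BSZ} proved that, for
$g \geq 2$, the classes $\psi_1^{g-1}, \ldots, \psi_n^{g-1}$ are linearly independent
in $H^*(\Mo_{g,n};\Q)$, and that in this ring
\begin{equation} \label{eqn:BSZ}
\psi_1^{k_1}\cdots\psi_n^{k_n}
= \frac{(2g-1)!!}{\prod_i (2k_i+1)!!} \sum_{i=1}^n \frac{k_i}{g-1}\,\psi_i^{g-1}
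\qquad \mbox{if } \sum_i k_i = g-1 .
\end{equation}
A polynomial with a TRR must vanish on $\Mo_{g,n}$. The converse is false,
because the extension of \eqref{eqn:BSZ} to the boundary may need $\kappa$
classes (see Section~\ref{sec:compare}). Our main result is that the converse
holds for all skew-symmetric polynomials of degree $g-1$, that is, for those
which change sign under every transposition of the variables.

\begin{thm} \label{thm:main}
Let $g \geq 2$. The following hold in the rational Chow ring of $\Mb_{g,n}$.
\begin{itemize}
\item[{\rm (a)}] If $n \geq 3$, every skew-symmetric homogeneous polynomial of
degree $g-1$ in $\psi_1, \ldots, \psi_n$ has a TRR.
\item[{\rm (b)}] If $n=2$ and $k+l=g-1$, there is a TRR for
\[
\psi_1^k\psi_2^l-\psi_1^l\psi_2^k - c_{k,l}\,(\psi_1^{g-1}-\psi_2^{g-1}),
\qquad
c_{k,l} := \frac{(k-l)\,(2g-1)!!}{(g-1)\,(2k+1)!!\,(2l+1)!!}.
\]
\end{itemize}
Thus a skew-symmetric homogeneous polynomial of degree $g-1$ in $n \geq 2$
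variables has a TRR if and only if it vanishes in $H^*(\Mo_{g,n};\Q)$.
\end{thm}

To state the consequence for Gromov-Witten invariants, we use the correlation
functions $\gw{g}{\vw_1 \cdots \vw_n}$ and the operator $T$ of \cite{L}. They are
recalled in Section~\ref{sec:Pre}. For vector fields $\vw_1,\ldots,\vw_n$ on the
big phase space, put
\[
\Phi_{k_1,\ldots,k_n} := \sum_{\sigma \in S_n} {\rm sgn}(\sigma)\,
\gw{g}{T^{k_1}(\vw_{\sigma(1)}) \cdots T^{k_n}(\vw_{\sigma(n)})}.
\]

\begin{thm} \label{thm:GW}
Let $g \geq 2$. For every compact symplectic manifold and all $k+l=g-1$, the
function $\Phi_{k,l}-c_{k,l}\,\Phi_{g-1,0}$ is given by a universal expression in
correlation functions of genus less than $g$. If $n \geq 3$ and
$\sum k_i=g-1$, then $\Phi_{k_1,\ldots,k_n}$ is given by a universal expression in
correlation functions which have genus less than $g$, or genus $g$ and fewer than
$n$ arguments. All arguments in these expressions are powers of $T$ applied to the
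$\vw_i$ or to contracted primary fields.
\end{thm}

For example, the polynomial of Kimura and Liu reappears in genus 4, where
\[
9\left\{\gw{4}{T^2(\vw_1)\,T(\vw_2)}-\gw{4}{T^2(\vw_2)\,T(\vw_1)}\right\}
-7\left\{\gw{4}{T^3(\vw_1)\,\vw_2}-\gw{4}{T^3(\vw_2)\,\vw_1}\right\}
\]
is expressed by data of genus at most 3.

The proof has three steps. First, certain push-forwards of double ramification
cycles can be written without $\kappa$ classes (Proposition~\ref{pro:push}).
Second, after skew-symmetrization the splitting formula for double ramification
cycles gives relations which involve only these push-forwards
(Proposition~\ref{pro:rel}). Third, these relations suffice
(Lemma~\ref{lem:linear}, proved in the Appendix). We do not write out the
boundary terms, and we do not classify the TRRs which are not skew-symmetric or
have degree less than $g-1$.

\section{Preliminaries}
\label{sec:Pre}

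Let $\{\gamma_\alpha\}$ and $\{\gamma^\alpha\}$ be dual bases of the cohomology
of a compact symplectic manifold. The descendants $\tau_m(\gamma_\alpha)$,
$m \geq 0$, are the coordinate vector fields on the big phase space. The
correlation function $\gw{g}{\vw_1\cdots\vw_n}$ is the $n$-th covariant derivative
of the genus-$g$ potential for the flat connection given by these coordinates. Set
$T(\vw)=\tau_+(\vw)-\sum_\alpha\gw{0}{\vw\,\gamma^\alpha}\gamma_\alpha$, where
$\tau_+$ raises $m$ by one. A relation without $\kappa$ classes becomes a
universal equation when each vertex of a dual graph is replaced by a correlation
function, each edge by $\sum_\alpha\gamma_\alpha\otimes\gamma^\alpha$, and each
$\psi$ class by $T$ (see \cite{L, LP}).

All Chow groups have rational coefficients. For a stable graph $\Gamma$, let
$\iota_\Gamma$ be the gluing map. A class is {\it $\kappa$-free} if it is a linear
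combination of classes $\iota_{\Gamma*}(\mbox{monomial in $\psi$ classes})$. Let
$\cB_{g,n}$ be the span of those for which $\Gamma$ has at least one edge. Thus $P$
has a TRR when $P \in \cB_{g,n}$. Gluing $\kappa$-free classes along a stable graph
with at least one edge gives an element of $\cB_{g,n}$. For the forgetful map
$\pi:\Mb_{g,n+1}\to\Mb_{g,n}$ and a polynomial $P$ in $\psi_1,\ldots,\psi_n$,
\begin{equation} \label{eqn:pull}
\pi^*\cB_{g,n}\subset\cB_{g,n+1}, \qquad \pi^*P-P\in\cB_{g,n+1}.
\end{equation}
We write $\pi$ for any forgetful map.

Give the markings integer weights $w=(w_1,\ldots,w_m)$ with sum zero.
{\it Pixton's class} is
\[
\Pix(w)=\sum_\Gamma\frac{1}{|{\rm Aut}\,\Gamma|}\,
\iota_{\Gamma*}\Big(E_\Gamma\prod_i e^{w_i^2\psi_i/2}\Big).
\]
Here $E_\Gamma$ is the constant term in $R$, for large $R$, of the average of
\[
\prod_{{\rm edges}\ (h,h')}
\frac{1-e^{-w(h)w(h')(\psi_h+\psi_{h'})/2}}{\psi_h+\psi_{h'}}
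\]
over the weightings of the half-edges by $\{0,\ldots,R-1\}$ which, modulo $R$,
extend $w$ and sum to zero on each edge and at each vertex. A separating edge
with total weight $k$ on one side contributes to $E_\Gamma$ the factor
$E(k,\psi_h+\psi_{h'})$, where
\[ E(k,x):=(1-e^{k^2x/2})/x . \]
We use the following known facts.
\begin{itemize}
\item The degree-$g$ part of $\Pix(w)$ is the double ramification cycle $\DR_g(w)$
\cite{JPPZ}. It satisfies $\DR_g(w,0)=\pi^*\DR_g(w)$.
\item The parts of $\Pix(w)$ of degree greater than $g$ vanish \cite{CJ}.
\item Each coefficient of $E_\Gamma$ is a polynomial in the total weights of the
legs at the vertices of $\Gamma$ (\cite{Pi}, \cite[Theorem 4.1]{Sp}).
\end{itemize}

We also need the splitting formula. For an ordered partition $(I_1,\ldots,I_p)$ of
the markings, define
\[
[\,I_1|\cdots|I_p\,]:=\sum_{(\Gamma,k)}\frac{\prod_e k_e}{|{\rm Aut}(\Gamma,k)|}\,
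\iota_{\Gamma*}\Big(\prod_{j=1}^p\DR_{g_j}\Big).
\]
The sum is over connected stable graphs of genus $g$ with vertices $1,\ldots,p$
and no self-edges, where vertex $j$ has some genus $g_j$ and carries the markings
$I_j$. Each edge $e$ has a positive integer weight $k_e$, which counts as $-k_e$ at
its earlier vertex and as $+k_e$ at its later vertex. The weights at vertex $j$ must
sum to zero, and they are the arguments of $\DR_{g_j}$. For $p \geq 2$,
connectedness gives
\begin{equation} \label{eqn:ends}
[\,I_1|\cdots|I_p\,]=0 \quad
\mbox{unless } \sum_{i\in I_1}w_i>0 \mbox{ and } \sum_{i\in I_p}w_i<0 .
\end{equation}
For distinct markings $s,t$ at a vertex $K$, we have
\begin{equation} \label{eqn:split}
(w_s\psi_s-w_t\psi_t)\,[\cdots|K|\cdots]
=\sum_{\substack{I\sqcup J=K\\ s\in I,\ t\in J}}
\big([\cdots|I|J|\cdots]-[\cdots|J|I|\cdots]\big).
\end{equation}
For $p=1$ this is the formula of Buryak, Shadrin, Spitz and Zvonkine \cite{BSSZ},
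in the form given in \cite[Proposition 3.1]{CSS}. For $p>1$, apply that formula at
the vertex $K$. The graphs in which no edge joins $I$ to $J$ cancel on the right
hand side.

\section{Topological Recursion Relations of degree $g-1$}
\label{sec:TRR}

Fix $g,n\geq1$ and put
\[
r=2g+n,\qquad \nu=r-\tfrac32,\qquad a=(a_1,\ldots,a_n),\qquad B=a_1+\cdots+a_n .
\]
We write $\partial_i=\partial/\partial a_i$, ${\bf e}_i$ for the $i$-th unit vector, and
$x\ff{k}=x(x-1)\cdots(x-k+1)$. Consider the polynomials
\begin{align*}
M(a)&:=\pi_*\DR_g(a,-B),\\
A(a;b)&:=\pi_*\big(\psi_{n+1}\DR_g(a,b,-B-b)\big)=A_0(a)+bA_1(a)+O(b^2)
\end{align*}
with coefficients of codimension $g-1$ on $\Mb_{g,n}$. The dilaton equation gives
$A_0=(r-1)M$. The analogous classes in genus 0 vanish.

\subsection{Removing the $\kappa$ classes}

We will add to $M$ and $A_1$ push-forwards of the vanishing parts of Pixton's
class, chosen so that the $\kappa$ classes cancel.

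Let $c$ and $\epsilon$ be formal variables with $\epsilon^2=0$. A {\it function} will
mean a power series in $c,\epsilon$ whose coefficients are Laurent series in $z$ over
$\Q[a,y]$, possibly multiplied by exponentials $e^{a_iy}$. Let $[\;]_+$ discard the
negative powers of $z$, and let $H=e^{z\partial_y^2/2}$. We write $\int f$ for the
class of $f$ modulo $y$-derivatives. By Taylor's formula,
$\int f(\eta(y))\eta'(y)=\int f$ whenever $\eta=y+O(c)$.

If $p(w_1,\ldots,w_m)$ is a polynomial on the hyperplane $\sum w_i=0$, let
$p[f_1,\ldots,f_m]$ be obtained from $p\cdot f_1\cdots f_m$ by letting $w_i$ act as
$\partial_y$ on $f_i$ and then applying $\int$. For a function $t(z)$ which is
polynomial in $z$ and vanishes modulo $(c,\epsilon)$, define
\[
\Omega(t):=\sum_{m\geq0}\frac1{m!}\,\pi_*\Pix\big[e^{a_1y},\ldots,e^{a_ny},
t(\psi_{n+1}),\ldots,t(\psi_{n+m})\big],
\]
where $\pi$ forgets the last $m$ markings.

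\begin{lem} \label{lem:trees}
Let $v,w\equiv1$ and $\alpha,\beta\equiv0$ modulo $(c,\epsilon)$ be independent of $z$.
Suppose that
\begin{equation} \label{eqn:heat}
H(ve^{-\alpha/z})=we^{-\beta/z},\qquad
H(e^{a_iy}e^{-\alpha/z})=\ell_i(z)\,e^{-\beta/z},
\end{equation}
where $\ell_i=[\ell_i]_+$. Then for $t=v\alpha+(1-v)z$ we have
\[
\Omega(t)\equiv\int w^{2-r}\prod_{i=1}^n\ell_i(\psi_i) \pmod{\cB_{g,n}}.
\]
\end{lem}

{\bf Proof}:
In a graph contributing to $\Omega(t)$, a {\it branch} is either a forgotten leg, or a
separating edge together with a tree of genus-0 vertices beyond it which carries only
forgotten legs. Integrate over the vertices of a branch and sum over all branches. The
result is a function $X(z)$, where $z$ is the $\psi$ class at the point of attachment.
It is the unique solution, vanishing modulo $(c,\epsilon)$, of
\begin{equation} \label{eqn:tree}
X(z)=Ht+\sum_{m\geq2}\frac1{m!}\int_{\Mb_{0,m+1}}
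E(\partial_y,z+\psi_0)\prod_{j=1}^mX(\psi_j).
\end{equation}
We have $H^{-1}E(\partial_y,z+\psi)=-\sum_{k\geq0}\psi^k[H^{-1}(-z)^{-k-1}]_+$.
So \eqref{eqn:tree} is equivalent to
\[
t=[H^{-1}J(X)]_+,\qquad
J(X):=X+\sum_{k\geq0}(-z)^{-k-1}\sum_{m\geq2}\frac1{m!}
\int_{\Mb_{0,m+1}}\psi_0^k\prod_{j=1}^mX(\psi_j).
\]
For $X=w\beta+(1-w)z$, the string and dilaton equations show that the inner sum
equals $w\beta^{k+2}/(k+2)!$. Hence $J(X)=z-zwe^{-\beta/z}$, and \eqref{eqn:heat} gives
$[H^{-1}J(X)]_+=t$. The sum over branches is therefore
\[ X=w\beta+(1-w)z , \]
which is {\it linear in $z$}.

Now remove the maximal branches from each graph and group the terms according to the
graph that remains. The edge coefficient of this graph is a polynomial in the total
weights at its vertices. It therefore acts by $y$-derivatives, which preserve
linearity in $z$. Its unstable vertices have genus 0 and two half-edges. They are
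contracted and contribute numbers. At each stable vertex we forget points which carry
at most the first power of $\psi$. By the dilaton and string equations this produces
no $\kappa$ class.

Modulo $\cB_{g,n}$, only the graphs which stabilize to a single vertex with no edge
remain. They consist of a genus-$g$ vertex, some branches, and for each $i\leq n$ a
possibly trivial genus-0 tree containing the $i$-th leg. The sum $U_i(z)$ over these
trees solves the linearization of \eqref{eqn:tree}, namely
$e^{a_iy}=[H^{-1}dJ_X(U_i)]_+$. By the string and dilaton equations,
\[
dJ_X(z^l)=z^l+\sum_{k\geq0}(-z)^{-k-1}\binom{k+l}{k}\frac{\beta^{k+l+1}}{(k+l+1)!}
=e^{-\beta/z}\,[e^{\beta/z}z^l]_+ .
\]
The solution is unique, so \eqref{eqn:heat} gives $[e^{\beta/z}U_i]_+=\ell_i$. Finally,
forgetting the branches at the genus-$g$ vertex multiplies by $w^{2-2g-n}$ and
replaces each $U_i$ by $[e^{\beta/z}U_i]_+$.
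$\Box$

\medskip
For a polynomial $G(\xi_1,\ldots,\xi_n)$ and a function $f(\phi_1,\ldots,\phi_n)$, let
$\pr{G}{f}$ be the value of $G(\partial/\partial\phi)f$ at $\phi=(1,\ldots,1)$. Put
\[
S=\sum_ia_i\phi_i^2,\qquad
L_j=\sum_i(\phi_i-1)^{j+1}\frac{\partial}{\partial\phi_i},\qquad
C=-\frac{2^{-r}}{\nu\ff{r}} .
\]
Note that
\begin{equation} \label{eqn:adj}
\pr{G}{L_jf}=\Big\langle\sum_i\xi_i\frac{\partial^{j+1}G}{\partial\xi_i^{j+1}},\,f\Big\rangle .
\end{equation}
Let $Z$ be a linear functional on the classes of codimension $g-1$ which vanishes on
$\cB_{g,n}$. We attach to it three polynomials:
\begin{gather*}
F(\xi):=\sum_{k_1+\cdots+k_n=g-1}Z(\psi_1^{k_1}\cdots\psi_n^{k_n})
\prod_i\frac{\xi_i^{2k_i+1}}{2^{k_i}k_i!},\\
u(a):=a_1\cdots a_n\,Z(M(a)),\qquad \hat u(a):=a_1\cdots a_n\,Z(A_1(a)).
\end{gather*}
The polynomial $F$ is homogeneous of degree $r-2$ and odd in each variable.

\begin{pro} \label{pro:push}
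The classes $M(a)$ and $A_1(a)$ are $\kappa$-free. For every $Z$ as above,
\begin{align}
u&=CB^{3/2}\pr{F}{S^\nu}, \label{eqn:u}\\
B\hat u&=\tfrac32(r-1)\,u-C\nu B^{5/2}\pr{F}{(5-r-L_1)S^{\nu-1}}. \label{eqn:uhat}
\end{align}
\end{pro}

{\bf Proof}:
The first statement follows from the formulas, since $F=0$ whenever $Z$ vanishes on
all $\kappa$-free classes. To prove the formulas we construct a solution of
\eqref{eqn:heat}. Put
\[
\rho=\sqrt{1+2cy},\qquad \lambda=\frac1{1-cy},\qquad
\alpha_0=\frac{(\rho-1)^2}{2c^2}-\frac{y^2}2,\qquad
\beta_0=(1-\lambda)\frac{y^2}2 .
\]
The operator $H$ is integration over $\eta\in{\mathbb R}$ against
$(2\pi z)^{-1/2}e^{-(\eta-y)^2/2z}$. Substitute $\eta=x+cx^2/2$, order by order in $c$.
Then $\rho(\eta)=1+cx$, $d\eta=\rho\,dx$, and
$(\eta-y)^2/2+\alpha_0(\eta)=(x-\lambda y)^2/2\lambda+\beta_0$. Regarding $f$ as a
function of $\rho$, we obtain
\[
H(fe^{-\alpha_0/z})=\lambda^{1/2}e^{-\beta_0/z}\,\E(\rho f),\qquad
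\E(f):=e^{c^2\lambda z\,\partial_\rho^2/2}f\,\big|_{\rho=\lambda}.
\]
Take $v=1+\epsilon c^2\rho^2$ and $\alpha=\alpha_0+\epsilon\rho^3$. Since
\[
\E(c^2\rho^3-\rho^4/z)=-5c^2\lambda^3-\lambda^4/z,\qquad
\E((\rho-\lambda)f)=c^2\lambda z\,\E(\partial_\rho f),
\]
equation \eqref{eqn:heat} holds with $w=\lambda^{3/2}(1-5\epsilon c^2\lambda^2)$,
$\beta=\beta_0+\epsilon\lambda^3$, and
\[
a_i\ell_i=c\lambda^{1/2}\,\E\Big(\partial_\rho\big(1-\epsilon c^2\lambda
(\rho^2+\rho\lambda+\lambda^2)\partial_\rho\big)e^{a_i(\rho^2-1)/2c}\Big).
\]
We compute $I:=a_1\cdots a_n\,Z(\Omega(t))$ in two ways, where $Z$ is applied to the
part of degree $g-1$. Let $\Delta_\mu=\int e^{By}(1+2cy)^\mu$. Then
$B\Delta_\mu=-2c\mu\,\Delta_{\mu-1}$.

First apply Lemma~\ref{lem:trees} and put $\rho=\lambda\phi_i$ in $\ell_i$. This gives
\[
I=c^{r-2}\int\lambda^{4-2r}\,
\pr{F}{(1+\epsilon c^2\lambda^2D)\,e^{(\lambda^2S-B)/2c}},\qquad
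D:=5(r-2)-\sum_i(\phi_i^2+\phi_i+1)\frac{\partial}{\partial\phi_i}.
\]
Change the variable to $\eta=(\lambda^2-1)/2c$. Then $d\eta=\lambda^3dy$, and the
exponent is $B\eta+\lambda^2(S-B)/2c$. For a half-integer $\mu$, the binomial theorem
gives
\[
\sum_k\frac{(S-B)^k}{k!\,(2c)^k}\,\Delta_{\mu-r+k}
=\frac{B^{\mu+1}S^{r-1-\mu}}{(2c)^r\,(r-1-\mu)\ff{r}}\,\Delta_\mu
\]
modulo $(S-B)^r$, and the omitted terms do not affect the pairing with $F$. Taking
$\mu=1/2$ and $\mu=3/2$, we find
\begin{equation} \label{eqn:I1}
I=-c^{-2}\,CB^{3/2}\pr{F}{S^\nu}\,\Delta_{1/2}
+\tfrac23\,\epsilon\,C\nu B^{5/2}\pr{F}{DS^{\nu-1}}\,\Delta_{3/2}.
\end{equation}

Next use the definition of $\Omega(t)$. Write $\sim$ for equality up to a Laurent
polynomial in $c$. We have $t=t_0+t_1z$ with $t_0\sim-c^{-2}\rho$ and
$t_1=-\epsilon c^2(1+2cy)$. A term of $I$ with $j$ insertions of $t_0$ uses the part
of $\Pix$ of degree $g-1+j$, so it vanishes unless $j\leq1$. There is at most one
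insertion of $t_1$, and the terms with $j=0$ are polynomial in $c$. Hence
\begin{equation} \label{eqn:I2}
\begin{split}
I&\sim-c^{-2}u\,\Delta_{1/2}+\epsilon\big((r-1)u\,\Delta_{3/2}+2c\,\hat u\,\Delta_{1/2}\big)\\
&=-c^{-2}u\,\Delta_{1/2}+\epsilon\big((r-1)u-\tfrac23B\hat u\big)\Delta_{3/2}.
\end{split}
\end{equation}
The rule $\int e^{By}y^m\mapsto m!\,(-B)^{-m-1}$ defines a $\Q[a]$-linear map to
$\Q[a,B^{-1}]/\Q[a]$. So if $p\in\Q[a]$ and $p\,\Delta_\mu\sim0$ for a half-integer
$\mu$, then $p$ is divisible by every power of $B$, and $p=0$. We may therefore compare
coefficients in \eqref{eqn:I1} and \eqref{eqn:I2}. It remains to note that
$DS^{\nu-1}=(5-r-L_1)S^{\nu-1}$, because $\phi^2+\phi+1=3\phi+(\phi-1)^2$.
$\Box$

\medskip
Expanding $S^\nu$ in powers of $S-B$ in \eqref{eqn:u} gives
\begin{equation} \label{eqn:uB}
u=B^2F(a)+\frac{B^3}6\sum_ia_i\,\partial_i^2F(a)+O(B^4).
\end{equation}

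\subsection{Skew-symmetric relations}

From now on let $n\geq2$. Call $Z$ {\it admissible} if it changes sign under each
transposition of the markings, vanishes on $\cB_{g,n}$, and vanishes on all
$\psi$-monomials not divisible by $\psi_1\cdots\psi_n$. By \eqref{eqn:pull}, such a $Z$
vanishes on the pull-back of any $\kappa$-free class from $\Mb_{g,n-1}$.

\begin{pro} \label{pro:rel}
If $Z$ is admissible, then
\begin{gather}
u(a_1,\ldots,a_{n-1},a_n)=-u(a_1,\ldots,a_{n-1},-B), \label{eqn:E1}\\
r\,\hat u=\frac{r-1}2\sum_ia_i\,\partial_i^2u-\sum_ia_i\,F(a-B{\bf e}_i). \label{eqn:E2}
\end{gather}
In particular $u$ is skew-symmetric in the $n+1$ weights $a_1,\ldots,a_n,-B$.
\end{pro}

{\bf Proof}:
We may assume that the $a_i$ are positive integers. Take markings $p_1,\ldots,p_n$ of
weights $a_1,\ldots,a_n$, markings $s_0,\ldots,s_n$ of weight zero, and a marking $q$ whose
weight makes the total zero. A bracket containing $n+1$ stars will denote the
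alternating sum over all ways of replacing the stars by $s_0,\ldots,s_n$.

Apply \eqref{eqn:split} to the two stars of a vertex $p_j{*}{*}$. This gives
$[\cdots|p_j{*}|{*}|\cdots]=-[\cdots|{*}|p_j{*}|\cdots]$. A vertex carrying only a star
can thus be moved to the front, and \eqref{eqn:ends} shows that
\begin{equation} \label{eqn:lone}
[\,p_1{*}|\cdots|p_j{*}|{*}|\cdots]=0 .
\end{equation}
Next apply \eqref{eqn:split} to the last two stars of
$[\,p_1{*}|\cdots|p_{n-1}{*}|p_nq{*}{*}\,]$. Three of the four resulting brackets vanish
by \eqref{eqn:ends} and \eqref{eqn:lone}, so
\begin{equation} \label{eqn:R1}
[\,p_1{*}|\cdots|p_n{*}|q{*}\,]=0 .
\end{equation}
Finally add a marking $p_0$ of weight $b>0$, and apply \eqref{eqn:split} to $p_0$ and
the last star. In the same way we get
\begin{equation} \label{eqn:R2}
b\,\psi_{p_0}\,[\,p_1{*}|\cdots|p_n{*}|p_0q{*}\,]=[\,p_1{*}|\cdots|p_n{*}|p_0|q{*}\,].
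\end{equation}

Multiply \eqref{eqn:R1} and \eqref{eqn:R2} by $\psi_{s_0}$, forget all markings except
$s_1,\ldots,s_n$, and apply $(-1)^nZ/n!$. The left hand side of \eqref{eqn:R2} gives a
polynomial in $b$, which we compute modulo $b^3$. The other two brackets are computed
exactly.

A vertex which stays stable contributes a class $M$, or a class $A$ if it carries
$\psi_{p_0}$. This is multiplied by a dilaton factor if the vertex carries $s_0$. A
genus-0 vertex with only one remaining special point carries $s_0$, and its class is
zero for dimension reasons. A genus-0 vertex with two remaining special points is
contracted and contributes a number, which is 1 in all the terms listed below. By
Proposition~\ref{pro:push}, all terms are $\kappa$-free to the required order in $b$.

So only the graphs which stabilize to a single vertex $V$ with no edge contribute. Such
a graph is a tree. Every vertex except the last has an edge to a later vertex, hence
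exactly one such edge. A vertex other than $V$ is a leaf if it carries one of
$s_1,\ldots,s_n$, and has two edges otherwise. If $V$ carries one of $s_1,\ldots,s_n$ and
contributes $M$, the term is a pull-back and $Z$ kills it. If instead it contributes
$A$, the comparison formula for $\psi_{p_0}$ gives
\[ A(a',0;b)=\pi^*A(a';b)+M(a',b) \]
for any $(n-1)$-tuple $a'$, and $Z(\pi^*A(a';b))=O(b^2)$.

In \eqref{eqn:R1}, the vertex $V$ must therefore carry $s_0$, together with $q$ or
$p_n$. These two terms are $u(a)$ and $u(a_1,\ldots,a_{n-1},-B)$. This proves
\eqref{eqn:E1}.

For $i<j$, let $a^{ij}$ be obtained from $a$ by adding $a_j$ to the $i$-th entry and
deleting the $j$-th entry. Put $\Sigma=\sum_{i<j}(-1)^{n+j-1}a_i\,u(a^{ij},b)$. The
terms of \eqref{eqn:R2}, simplified by \eqref{eqn:E1}, are as follows. Leaves which are
not mentioned are attached directly to $V$.
\[
\renewcommand{\arraystretch}{1.25}
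\begin{array}{l|l|l|l}
\mbox{side} & V \mbox{ carries} & \mbox{vertex with two edges} & \mbox{contribution}\\
\hline
\mbox{left} & p_0,q,s_0 & \mbox{none} & b\,r\,\big((r-1)u+b\hat u\big)\\
\mbox{left} & p_n,s_0 & \mbox{none} & -b\,(r-1)\,u\\
\mbox{left} & p_0,q,s_m\ (m\geq1) & p_js_0, \mbox{ between $V$ and } p_i & \Sigma\\
\hline
\mbox{right} & q,s_0 & p_0, \mbox{ between $V$ and } p_i
   & (r-1)\sum_ia_i\,u(a+b{\bf e}_i)\\
\mbox{right} & p_n,s_0 & p_0, \mbox{ between $V$ and } q & -(r-1)(B+b)\,u\\
\mbox{right} & p_0 & qs_0, \mbox{ between $V$ and } p_i
   & -\sum_ia_i\,u(a-(B+b){\bf e}_i)\\
\mbox{right} & p_0 & p_js_0, \mbox{ between $V$ and } p_i & \Sigma
\end{array}
\]
Both sides are polynomials in $b$, and $\Sigma$ cancels. By \eqref{eqn:uB},
$u(a-(B+b){\bf e}_i)=b^2F(a-B{\bf e}_i)+O(b^3)$. The coefficient of $b^2$ is
\eqref{eqn:E2}.
$\Box$

\medskip
By Proposition~\ref{pro:push}, equations \eqref{eqn:E1} and \eqref{eqn:E2} are linear
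equations for the coefficients of $F$. We solve them in Appendix~\ref{sec:linear}, with
the following result.

\begin{lem} \label{lem:linear}
If $Z$ is admissible, then $F=0$.
\end{lem}

{\bf Proof of Theorem~\ref{thm:main}}:
Let $P$ be skew-symmetric of degree $g-1$. Then $P$ lies in the span of $\cB_{g,n}$ and
the monomials not divisible by $\psi_1\cdots\psi_n$. Otherwise some functional would
vanish on this span but not on $P$, and its skew-symmetrization would contradict
Lemma~\ref{lem:linear}. Skew-symmetrizing the resulting expression for $P$, we get
\[
P\equiv\sum_{i=1}^n(-1)^{n-i}Q(\psi_1,\ldots,\widehat{\psi_i},\ldots,\psi_n)
\pmod{\cB_{g,n}},
\]
where $Q$ is skew-symmetric of degree $g-1$ in $n-1$ variables.

For $n=2$, this says that $P$ is congruent to a multiple of
$\psi_1^{g-1}-\psi_2^{g-1}$. This class is nonzero in $H^*(\Mo_{g,2};\Q)$, so the multiple
is determined by \eqref{eqn:BSZ}. This proves (b), and the last statement of the theorem
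for $n=2$.

For $n=3$, part (b) and \eqref{eqn:pull} allow us to replace $Q$ by a multiple of
$\psi_1^{g-1}-\psi_2^{g-1}$. The alternating sum is then zero. For $n\geq4$, we have
$Q\in\cB_{g,n-1}$ by induction, so $P\in\cB_{g,n}$ by \eqref{eqn:pull}.
$\Box$

\medskip
{\bf Proof of Theorem~\ref{thm:GW}}:
Translate the relations of Theorem~\ref{thm:main} as in Section~\ref{sec:Pre}. In a
stable graph with at least one edge, a genus-$g$ vertex has valence less than $n$. For
$n=2$ there is only one such graph with a genus-$g$ vertex, and it has both markings on
a rational tail. Its contribution is symmetric in the markings, so it disappears when
the relation is skew-symmetrized.
$\Box$

\section{Comparison with known relations}
\label{sec:compare}

The genus-$g$ TRRs of \cite{Ge, KL1, KL2, W, LP, CJWZ, JW} have degree at least $g$.
Pull-backs and products do not lower the degree, so these operations cannot give the
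relations of Theorem~\ref{thm:main}. Push-forward by a forgetful map does lower the
degree, but in general it creates $\kappa$ classes.

For $n=2$, the skew-symmetric polynomials of degree $g-1$ with a TRR form a space of
dimension exactly $\lfloor g/2\rfloor-1$. For $n\geq3$ the dimension is the number of
partitions of $g-1-\binom n2$ into at most $n$ parts. As $g\to\infty$, this is a fraction
$1/n!$ of the dimension of the space of all polynomials of degree $g-1$. When
$g-1\geq\binom{n+1}2$ and $n \geq 3$, some of these polynomials are divisible by
$\psi_1\cdots\psi_n$, so they do not come from fewer marked points.

The last statement of Theorem~\ref{thm:main} fails without skew-symmetry for every
$g\geq3$. Let $\delta$ be the divisor of curves with a rational tail in $\Mb_{g,2}$. The
class $\lambda_g\lambda_{g-1}$ vanishes on all other boundary divisors, and
$\int\lambda_g\lambda_{g-1}\psi_1^{g-1}\neq0$ on $\Mb_{g,1}$. So there is a constant $m$ such
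that integration against $\lambda_g\lambda_{g-1}(\kappa_1+m\delta)$ vanishes on $\cB_{g,2}$.
By Faber's intersection number formula, as recalled in \cite[Section 2]{BSZ}, the value of
this functional on $\psi_1^k\psi_2^l$, $k+l=g-1$, is a fixed nonzero multiple of
\[ \frac{(2k+1)(2l+1)}{(2k+1)!!\,(2l+1)!!}. \]
The numerator is quadratic in $k$. For a functional which factors through
$H^*(\Mo_{g,2};\Q)$ it would be linear in $k$, by \eqref{eqn:BSZ}. Since $k$ takes at
least three values, some polynomial of degree $g-1$ vanishes on $\Mo_{g,2}$ but has no TRR.

\medskip
{\bf Remark}:
Several ingredients of the proof come from earlier work. The use of push-forwards of
Pixton's relations, controlled by the string and dilaton equations, is from \cite{CJWZ}.
The sum over trees in Lemma~\ref{lem:trees} is an instance of Givental's genus-0
formalism \cite{Gi}, and the square root in Proposition~\ref{pro:push} was suggested by
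the absence of $\kappa$ classes from the $\frac12$-spin relations of \cite{KLLS}. Moving a
point of weight zero along a double ramification cycle to obtain relations on $\Mo_{g,n}$
goes back to \cite{Io} and \cite{BSZ}. The exchange rule behind \eqref{eqn:lone} is the
one which gives commuting Hamiltonians in \cite{BR}. Kimura and Liu \cite{KL2} already
used skew-symmetrization to cancel an undetermined term.

\appendix
\vspace{30pt}
\begin{center}{\bf \Large Appendix}\end{center}

\section{The linear equations for $F$}
\label{sec:linear}

In this appendix we prove Lemma~\ref{lem:linear}. Suppose that $F\neq0$. It is
skew-symmetric, odd in each variable, and divisible by $\prod\xi_i^3$. In particular
$r\geq10$.

\subsection{Preparation}

We first rewrite \eqref{eqn:E2}. We have
\[
\sum_ia_i\partial_i^2(B^{3/2}S^\nu)=(3r-\tfrac{15}4)B^{1/2}S^\nu
+\frac\nu2B^{3/2}\sum_i\phi_i^3\frac{\partial}{\partial\phi_i}S^{\nu-1}.
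\]
Here $\sum\phi_i^3\,\partial/\partial\phi_i=\sum\phi_i\,\partial/\partial\phi_i+2L_0+3L_1+L_2$.
In the pairing of $F$ with $S^{\nu-1}$, the first operator acts as $2r-5$ and $L_0$ acts
as $r-2$. Put $L=(r-1)L_2-(r+3)L_1$. Substituting \eqref{eqn:u} and \eqref{eqn:uhat}
into \eqref{eqn:E2} gives
\begin{equation} \label{eqn:main}
15(r-1)B^{1/2}\pr{F}{S^\nu}-2\nu B^{3/2}\pr{F}{(7r+9+L)S^{\nu-1}}
=-\frac8C\sum_ia_iF(a-B{\bf e}_i).
\end{equation}
On the right hand side, the term $i=n$ is linear in $a_n$ and the other terms are
divisible by $a_n^3$. So {\it the coefficient of $a_n^2$ on the left hand side is zero}.

We need two facts about the pairing. Let $\mu$ be a half-integer, let $G$ be homogeneous
of degree $d$, and let $\Xi$ be the sum of the variables of $G$.

{\bf Order at $B=0$.} If $G=\Xi^kG_0$, then
\begin{equation} \label{eqn:orderB}
\pr{G}{S^\mu}=(2\mu-d+k)\ff{k}\;\mu\ff{d-k}\;B^{\mu-d+k}\big(G_0(2a)+O(B)\big).
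\end{equation}
Indeed, $G_0(\partial/\partial\phi)S^\mu$ is homogeneous of degree $2\mu-d+k$ in $\phi$, and
$\Xi$ differentiates along the diagonal. In particular, $\pr{G}{S^\mu}\neq0$ if $G\neq0$ and
$2\mu\geq d$.

{\bf Order at $a_i=0$.} In one variable we have
\begin{equation} \label{eqn:one}
\pr{\xi^m}{\phi^{2j}}=(2j)\ff{m},\qquad
\pr{\xi^m}{L_p\phi^{2j}}=m\ff{p+1}\,(2j)\ff{m-p}.
\end{equation}
Let $m=2e-1$. Then $\pr{\xi^m}{\phi^{2j}}=0$ for $j<e$, $\pr{\xi^m}{L\phi^{2j}}=0$ for
$j<e-1$, and
\[
e\,\pr{\xi^m}{L\phi^{2e-2}}=\theta_e\,\pr{\xi^m}{\phi^{2e}},\qquad
\theta_e:=2(e-1)\big((e-2)r-e\big).
\]
Note that $\theta_2=-4$ and that $\theta_e>0$ for $e\geq3$.

Now take Taylor expansions in the variables $a_i$, $i\in I$, where $I$ is a proper subset
of the indices. Let $G=G_1\prod_{i\in I}\xi_i^{2e_i-1}$, where $G_1\neq0$ depends on the other
variables, and write $a^e=\prod_{i\in I}a_i^{e_i}$. The multinomial theorem gives:
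\begin{itemize}
\item[(T1)] $\pr{G}{S^\mu}$ contains only multiples of $a^e$. By \eqref{eqn:orderB}, the
coefficient $\gamma$ of $a^e$ is nonzero if $2\mu\geq d+|I|$.
\item[(T2)] $\mu\pr{G}{LS^{\mu-1}}$ contains only multiples of the monomials $a^e/a_i$,
$i\in I$. The coefficient of $a^e/a_i$ is $\theta_{e_i}\gamma$.
\end{itemize}
The inequality in (T1) holds whenever we use it below. By (T1), the minimal exponent
vectors $e$ occurring in $u$, for the componentwise order, are the minimal $e$ for which
$\prod_{i\in I}\xi_i^{2e_i-1}$ occurs in $F$.

\subsection{The order of $u$ is two}

Suppose that $F(a)$ vanishes on $B=0$. Then the right hand side of \eqref{eqn:main} is
zero. Let $\xi_n^{2e-1}$ be the lowest power of $\xi_n$ in $F$, so that $e\geq2$. By (T1),
(T2) and $\theta_e\neq0$, the coefficient of $a_n^{e-1}$ on the left hand side is nonzero.
This is a contradiction, so $F$ does not vanish on $B=0$.

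For $n=2$ we have $F(\xi,-\xi)=-F(\xi,\xi)=0$, so the lemma is proved in this case.

Let $n\geq3$. By \eqref{eqn:uB}, $u$ has order exactly 2 along $B=0$. By \eqref{eqn:E1}, it
also has order 2 along $a_n=0$. Write
\[
u=u_2a_n^2+u_3a_n^3+\cdots,\qquad F=\xi_n^3F_3+\xi_n^5F_5+\cdots .
\]
Then $F_3\neq0$. Let $F_3=\Xi^kG_0$, where $\Xi=\xi_1+\cdots+\xi_{n-1}$ does not divide
$G_0$. The degree of $G_0$ is $r-5-k$.

\subsection{The exponent $k$ is zero}

Let $B'$ and $S'$ be $B$ and $S$ with $a_n=0$, and put
\[
x_j=\pr{F_3}{S'^{\,\nu-j}},\qquad x'=\pr{F_3}{LS'^{\,\nu-3}},\qquad
x''=\pr{F_5}{S'^{\,\nu-3}} .
\]
By \eqref{eqn:one},
\begin{align*}
\pr{F}{S^\nu}&=\nu(\nu-1)\big\{12x_2\,a_n^2+(\nu-2)(20x_3+120x'')\,a_n^3+\cdots\big\},\\
\pr{F}{(7r+9+L)S^{\nu-1}}&=(\nu-1)\big\{-48x_2\,a_n+12(\nu-2)\,Y a_n^2+\cdots\big\},
\end{align*}
where $Y=(5r-1)x_3+x'+40(r-3)x''$. The coefficient of $a_n^2$ in \eqref{eqn:main} gives
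$3(5r-1)x_2=2(\nu-2)B'Y$. Eliminating $x''$, we obtain
\begin{equation} \label{eqn:ratio}
\frac{u_3}{u_2}=\Big(\frac32+\frac{3(5r-1)}{8(r-3)}\Big)\frac1{B'}
+\frac{(\nu-2)\big((5r-57)x_3-3x'\big)}{12(r-3)\,x_2}.
\end{equation}
We compute the residue of this function along $B'=0$ in two ways.

By \eqref{eqn:orderB}, $u_2$ has order $k+3$ along $B'=0$. By skew-symmetry in
$a_{n-1}$ and $-B$, it has the same order along $a_{n-1}=0$. By \eqref{eqn:ratio}, (T1) and
(T2), the residue of $u_3/u_2$ along $a_{n-1}=0$ is $-\theta_{k+3}/(4(r-3))$. Expanding
$u(\ldots,a_{n-1},a_n)=-u(\ldots,-B'-a_n,a_n)$ in $a_n$ gives
\[
\frac{u_3}{u_2}(\ldots,a_{n-1})=\frac{u_3-\partial_{n-1}u_2}{u_2}(\ldots,-B').
\]
So the residue along $B'=0$ is
\[ R_1=k+3+\frac{\theta_{k+3}}{4(r-3)} . \]

On the other hand,
\begin{align*}
\sum_i\xi_i\frac{\partial^2F_3}{\partial\xi_i^2}&=k(2r-k-11)\,\Xi^{k-1}G_0+\cdots,\\
\sum_i\xi_i\frac{\partial^3F_3}{\partial\xi_i^3}&=k(k-1)(3r-2k-17)\,\Xi^{k-2}G_0+\cdots,
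\end{align*}
where the omitted terms have higher order in $\Xi$. By \eqref{eqn:adj} and
\eqref{eqn:orderB}, the residue of \eqref{eqn:ratio} along $B'=0$ is
\[
R_2=\frac32+\frac{3(5r-1)}{8(r-3)}+\frac{(2k+3)\,N}{24(r-3)(r+k-2)(r+k-3)},
\]
where
\begin{align*}
N={}&(5r-57)(r-2)(r-3)+3k(r+3)(r-2)(2r-k-11)\\
&-3k(k-1)(r-1)(3r-2k-17).
\end{align*}
Subtracting,
\[
R_1-R_2=\frac{kr\,\big\{(r-3)(4r+6k^2+15k-11)+6(k+2)\big\}}{3(r-3)(r+k-2)(r+k-3)} .
\]
The expression in braces is positive, so $k=0$.

For $n=3$, the polynomial $F_3(\xi_1,\xi_2)$ is skew-symmetric and odd in each variable,
hence divisible by $\Xi$. This contradicts $k=0$ and proves the lemma for $n=3$.

\subsection{The case $n\geq4$}

Use $a_2,\ldots,a_n,B$ as coordinates. Write $F_3=G_1+\Xi G_2+O(\Xi^2)$, where $G_1$ and
$G_2$ depend on $\xi_2,\ldots,\xi_{n-1}$. The degree of $G_2$ is $r-6$, and $\Xi(a)=B-a_n$.
By \eqref{eqn:uB}, the coefficients of $B^2a_n^3$, $B^2a_n^4$ and $B^3a_n^3$ in $u$ are
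\[
G_1,\qquad -G_2,\qquad
\frac16\Big(2(r-6)G_2+\sum_{i=2}^{n-1}a_i\partial_i^2G_1\Big).
\]
The last one vanishes, by skew-symmetry in $a_n$ and $-B$. This expresses the second
coefficient in terms of the first. Permute the $n+1$ weights and return to the
coordinates $a_1,\ldots,a_n$. If $u_{i,j}$ is the coefficient of $a_n^ia_{n-1}^j$ in $u$,
we obtain
\[
u_{2,4}=\frac1{2(r-6)}\sum_{i=1}^{n-2}a_i\,\partial_i^2u_{2,3}.
\]
Since $k=0$, we have $u_{2,3}\neq0$. Let $e$ be its order in $a_{n-2}$. The exponents in a
monomial of $u$ are distinct and at least 2, so $e\geq4$. With a third index for the power
of $a_{n-2}$, the last equation gives
\begin{equation} \label{eqn:plus}
u_{2,4,j}=0\ \mbox{ for } j<e-1,\qquad
u_{2,4,e-1}=\frac{e(e-1)}{2(r-6)}\,u_{2,3,e}\neq0 .
\end{equation}

Now take the coefficient of $a_n^2a_{n-1}^3a_{n-2}^{e-1}$ in \eqref{eqn:main}. By (T1) and
(T2), it involves only exponent vectors bounded above by $(3,3,e-1)$, $(2,4,e-1)$ or
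$(2,3,e)$. Among these, only $(2,4,e-1)$ and $(2,3,e)$ occur, and both are minimal.
Therefore
\[ \theta_4\,u_{2,4,e-1}+\theta_e\,u_{2,3,e}=0 . \]
Since $\theta_4$ and $\theta_e$ are positive, this contradicts \eqref{eqn:plus}.
Lemma~\ref{lem:linear} is proved.
$\Box$

\end{document}
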